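\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\H{\mathcal H}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\R{\mathbb R}
\def\diam{\mathop{\rm diam}}
\def\dist{\mathop{\rm dist}}
\def\div{\mathop{\rm div}}
\def\Id{{\rm Id}}
\def\step#1#2{\par\medskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\par\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Regularity of planar minimal clusters with infinitely many chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every planar minimal cluster with infinitely many chambers, each chamber has finitely many components and is bounded by finitely many rectifiable Jordan curves. This answers a question of Novaga, Paolini, Stepanov and Tortorelli. We also show that, for all admissible areas, some minimal cluster obeys Plateau's laws outside a compact set of zero length.
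\end{abstract}

\maketitle

\section{Introduction}

The regularity theory of minimal clusters rests on two operations. The first one gives a small piece of a chamber to a neighbour, and saves a fixed fraction of the perimeter of the piece. The second one restores the volumes, at a cost proportional to the error. For a small piece the saving is larger than the cost, so small pieces cannot exist. This mechanism lies behind the theory of Almgren~\cite{Alm} and behind the infiltration lemmas, see~\cite{Leo} and~\cite[Chapter~30]{Mag}. In the plane the outcome is a complete description, due to Morgan~\cite{Mor}: the boundary of a minimal cluster consists of finitely many circular arcs, which meet in threes at $120^\circ$.

Both operations need the number $N$ of the chambers to be finite. The fraction which is saved can be as small as $1/N$. Accordingly, the explicit bound on the number of components of a chamber found in~\cite[Section~3]{PT}, for the variant of the problem in which the areas are bounded from below, contains a factor $N^2$. When $N=\infty$, a small piece may be surrounded by infinitely many smaller chambers, so that no neighbour has a definite share of its boundary. Moreover, a deformation which corrects one area may spoil infinitely many others.

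The case $N=\infty$ has been studied by Novaga, Paolini, Stepanov and Tortorelli. In~\cite{NPST1} they found generalized minimizers in a large class of spaces. In~\cite{NPST2} they proved that in the plane a true minimizer exists as soon as some competitor has finite perimeter. For the minimizer that they construct, the perimeter of the whole cluster equals the length of its topological boundary. They also showed by an example that this property does not pass, in general, from a cluster to its chambers, since the small components of a chamber may accumulate on a Cantor set of positive length. They asked whether the perimeter of each chamber of a minimal cluster equals the length of its topological boundary~\cite[Remark~3.2]{NPST2}.

In this paper we give a positive answer for every minimal cluster, and we extend the planar regularity theory to this setting. A \emph{cluster} is a sequence $\E=(E_k)_{k\geq 1}$ of essentially disjoint Borel subsets of $\R^2$. We set $E_0=\R^2\setminus\bigcup_{k\geq 1}E_k$, we call \emph{chambers} all the sets $E_k$ with $k\geq 0$, and we define
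\[
P(\E)=\frac 12\,\sum_{k\geq 0}P(E_k)\,.
\]
We fix once and for all a sequence of areas such that
\begin{align}\label{areas}
a_k>0\quad\forall\, k\geq 1\,, && \sum_{k\geq 1}\sqrt{a_k}<+\infty\,.
\end{align}
By the isoperimetric inequality, the second condition is necessary and sufficient for the existence of a cluster of finite perimeter with $|E_k|=a_k$ for every $k\geq 1$. Such a cluster is \emph{minimal} if it has the least possible perimeter. As in~\cite{NPST2}, the topological boundary of a Borel set $F$ is
\[
\partial F=\big\{x\in\R^2:\, 0<|F\cap B(x,r)|<\pi r^2\ \ \forall\, r>0\big\}\,,
\]
and $\partial\E$ is the closure of $\bigcup_k\partial E_k$. Finally, the \emph{accumulation set} $\Sigma\subseteq\partial\E$ is the closed set of the points every neighbourhood of which meets infinitely many chambers in positive measure. Throughout the paper, segments and lines are counted among arcs and circles. Our main result is the following.

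\begin{theorem}\label{main}
Let $\E$ be any minimal cluster with areas as in~\eqref{areas}. Then $\partial\E$ is compact, $\H^1(\partial\E)=P(\E)$, and the following properties hold.
\begin{enumerate}[(i)]
\item For every $k\geq 0$, the chamber $E_k$ is equivalent to an open set with finitely many connected components, $\partial E_k$ is the union of finitely many rectifiable Jordan curves, and
\[
P(E_k)=\H^1(\partial E_k)\,.
\]
\item There are real numbers $p_k$, with $p_0=0$, such that for every $i\neq j$ the interface $\partial^*E_i\cap\partial^*E_j$ is contained, up to an $\H^1$-negligible set, in finitely many circles of curvature $|p_i-p_j|$.
\item Every point of $\partial\E\setminus\Sigma$ has a neighbourhood in which $\partial\E$ is either one circular arc, or the union of three circular arcs meeting at $120^\circ$.
\end{enumerate}
\end{theorem}

To prove~(i) we replace the first of the two classical operations. A small component of $E_k$ is given not to a neighbour, but to a chamber of higher pressure, which may be far away. No length is saved at this stage; the gain comes from restoring the areas. This works unless $E_k$ has the highest pressure of all. In that case the stress potential of the cluster becomes convex after adding a quadratic function, and its gradient takes well separated values on the small components of $E_k$, so they are finitely many.

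Since $\partial\E$ is compact, the set $\Sigma$ is never empty, and it is natural to ask how large it is. We answer this for the minimizers given by the existence theorem. We say that $\E$ is a \emph{limit of finite minimal clusters} if there are $N_h\to\infty$ and minimal clusters $\F^h=(F^h_1,\dots,F^h_{N_h})$, with areas $a_1,\dots,a_{N_h}$, such that $|F^h_k\Delta E_k|\to 0$ for every $k\geq 1$. The following is known; it is contained in~\cite[Theorem~3.1]{NPST2} and in its proof.

\begin{theorem}\label{known}
For every sequence as in~\eqref{areas} there is a limit of finite minimal clusters. Every such limit $\E$ is minimal, and $P(\F^h)\to P(\E)$.
\end{theorem}

Our second result is the analogue of the almost everywhere regularity of Almgren.

\begin{theorem}\label{plateau}
If $\E$ is a limit of finite minimal clusters, then $\H^1(\Sigma)=0$. In particular, for every sequence as in~\eqref{areas} there is a minimal cluster whose boundary, outside a compact set of zero length, is a locally finite union of circular arcs meeting in threes at $120^\circ$.
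\end{theorem}

Notice that Theorem~\ref{main} concerns all the minimal clusters, while Theorem~\ref{plateau} does not. We do not know whether $\H^1(\Sigma)=0$ for every minimal cluster, see Remark~\ref{open}.

The paper is organized as follows. Section~\ref{sec:prel} collects the notation and the known results that we use. In Section~\ref{sec:islands} we show that a chamber cannot surround a very small part of the cluster, and we deduce that the chambers are open. In Section~\ref{sec:pressure} we construct the pressures and the stress potential. In Section~\ref{sec:cells} we prove that each chamber has finitely many components. The proofs of Theorems~\ref{main} and~\ref{plateau} are completed in Section~\ref{sec:proof}.

\subsection{Notation and preliminary facts}\label{sec:prel}

We refer to~\cite{AFP} for sets of finite perimeter. We write $\partial^*F$ for the reduced boundary of $F$, $\nu_F$ for its outer normal, and $e^\perp$ for the rotation of a vector $e$ by $90^\circ$. Recall that $\partial F$ is the support of the restriction of $\H^1$ to $\partial^*F$.

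For a countable partition of $\R^2$ whose perimeters have finite sum, $\H^1$-a.e. point either has density $1$ for one of the sets, or lies in the reduced boundaries of exactly two of them~\cite[Theorem~4.17]{AFP}. Given a cluster $\E$ of finite perimeter, we set $\partial^*\E=\bigcup_k\partial^*E_k$, we call $\mu$ the restriction of $\H^1$ to $\partial^*\E$, and we write $\Gamma=\partial\E$. Then $P(\E)=\mu(\R^2)$, the set $\Gamma$ is the support of $\mu$, and by rectifiability
\begin{equation}\label{density}
\lim_{r\searrow 0}\frac{\mu(B(x,r))}{2r}=
\begin{cases}
1 & \hbox{for $\H^1$-a.e. $x\in\partial^*\E$}\,,\\
0 & \hbox{for $\H^1$-a.e. $x\notin\partial^*\E$}\,.
\end{cases}
\end{equation}
We denote by $\nu$ and $\tau=\nu^\perp$ a unit normal and a unit tangent to $\partial^*\E$. For every unit vector $e$, the coarea formula gives
\begin{equation}\label{coarea}
\int\varphi\,|\nu\cdot e|\,d\mu=\int_\R\ \sum_{x\in\partial^*\E,\ x\cdot e^\perp=s}\varphi(x)\ ds\,.
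\end{equation}
We also use Vol'pert's theorem~\cite[Theorem~3.108]{AFP}, both for parallel lines and for concentric circles: almost every section of a set of finite perimeter has as its jump points exactly the points of the reduced boundary which lie on it.

An open set whose boundary has finite length has finite perimeter~\cite[Proposition~3.62]{AFP}. Consequently, if $Z$ is closed and each component of $\R^2\setminus Z$ lies in one chamber of a cluster $\F$, then
\begin{equation}\label{upper}
P(\F)\leq\H^1(Z)\,.
\end{equation}

The interior $H$ of a rectifiable Jordan curve $\gamma$ has finite perimeter, and $\partial^*H=\gamma$ up to an $\H^1$-negligible set. The next result is~\cite[Corollary~1]{ACMM}.

\begin{theorem}[Decomposition in Jordan curves]\label{jordan}
Let $F\subseteq\R^2$ have finite area and finite perimeter. There are at most countably many rectifiable Jordan curves $\gamma_h$, with interiors $H_h$, and signs $\sigma_h=\pm1$, such that
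\begin{align*}
\chi_F=\sum_h\sigma_h\chi_{H_h}\quad\hbox{a.e.}\,, && P(F)=\sum_h\H^1(\gamma_h)\,.
\end{align*}
In particular, $\partial^*F=\bigcup_h\gamma_h$ up to an $\H^1$-negligible set, and $\nu_F=\sigma_h\nu_{H_h}$ $\H^1$-a.e. on $\gamma_h$.
\end{theorem}

For finite clusters we need the following, see~\cite{Mor} and~\cite[Theorem~2.2]{NPST2}.

\begin{theorem}[Finite minimal clusters]\label{finite}
The boundary of a planar minimal cluster with $2\leq N<\infty$ prescribed positive areas is a finite connected graph. Its edges are circular arcs, each edge separates two different chambers, and exactly three edges meet at every vertex.
\end{theorem}

We conclude with the definition of the objects that are excluded in the next section.

\begin{defin}\label{island}
An \emph{island in $E_i$} is the interior $H$ of a rectifiable Jordan curve $\gamma$ such that $\H^1$-a.e. point of $\gamma$ belongs to $\partial^*E_i$ and satisfies $\nu_{E_i}=-\nu_H$.
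\end{defin}

Thus $E_i$ lies on the outer side of $\gamma$, while $H$ may contain parts of any number of chambers. From now on, $\E$ is a minimal cluster with areas as in~\eqref{areas}.

\section{First step: there are no small islands}\label{sec:islands}

A small island will be moved onto an interface, where it replaces a portion of boundary as long as its diameter. We do not know yet that some interface contains an arc, so we first create a segment at a negligible cost. The idea of correcting volumes near a blow-up point, at a cost much smaller than the scale, comes from the $\eps-\eps^\beta$ property, see~\cite{CP} for sets and~\cite{PS} for finite clusters.

\begin{lemma}\label{clean}
Let $i\neq j$. For $\H^1$-a.e. $z\in\partial^*E_i\cap\partial^*E_j$ and every small $r>0$, there is a cluster $\E'$ with the same areas as $\E$, which coincides with $\E$ outside $B(z,2r)$, such that
\[
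P(\E')\leq P(\E)+o(r)\qquad\hbox{as $r\searrow 0$}\,,
\]
and such that a diameter divides $B(z,r/2)$ into a half-disc of $E'_i$ and a half-disc of $E'_j$.
\end{lemma}
\begin{proof}
The finite measure $\sum_{k\neq i,j}P(E_k;\cdot)$ gives no mass to $\partial^*E_i\cap\partial^*E_j$. Hence, for $\H^1$-a.e. $z$ in this set,
\begin{equation}\label{others}
\sum_{k\neq i,j}P\big(E_k;B(z,2r)\big)=o(r)\,.
\end{equation}
Fix such a point, and assume that $z=0$ and that $\nu_{E_i}(0)=(0,1)$. The blow-ups of $E_i$ and $E_j$ at $0$ are the lower and the upper half-plane. So we can choose $R\in(r,2r)$, with $\mu(\partial B)=0$ for $B=B(0,R)$, such that the lower half of $\partial B$ consists of points of density $1$ for $E_i$, and the upper half of points of density $1$ for $E_j$, up to a set of length $o(r)$.

We give the lower half of $B$ to the chamber $i$ and the upper half to the chamber $j$. Since $\mu(B)\geq P(E_i;B)=2R+o(r)$, the perimeter increases at most by $o(r)$. For $k\neq i,j$ the chamber $k$ has lost the area $b_k=|E_k\cap B|$. By the isoperimetric inequality, by~\eqref{others} and by the choice of $R$,
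\[
2\sqrt\pi\sum_{k\neq i,j}\sqrt{b_k}\leq\sum_{k\neq i,j}P(E_k\cap B)=o(r)\,.
\]
We can then place disjoint discs with areas $b_k$ in the lower half of $B\setminus B(0,r/2)$, and give them to the corresponding chambers, at a total cost $o(r)$. Now only the areas of the chambers $i$ and $j$ in $B$ are wrong, by opposite amounts of size $o(r^2)$. One more disc in $B\setminus B(0,r/2)$ corrects them, again at a cost $o(r)$.
\end{proof}

\begin{lemma}\label{noisland}
For every $i\geq 0$ there is $\delta_i>0$ such that every island in $E_i$ has diameter at least $\delta_i$.
\end{lemma}
\begin{proof}
Since $P(E_i)>0$, there is $j\neq i$ with $\H^1(\partial^*E_i\cap\partial^*E_j)>0$. Fix two distinct points of this interface at which Lemma~\ref{clean} applies. Let $H$ be an island in $E_i$, with boundary $\gamma$ and diameter $d$. If $d$ is small, then $\overline H$ does not meet $B(z,32d)$, where $z$ is one of the two points. We apply Lemma~\ref{clean} at $z$ with $r=16d$, and we set $\rho=8d$. In suitable coordinates, $z=0$, the lower half of $B(0,\rho)$ belongs to $E'_i$, and the upper half to $E'_j$.

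We first give the whole of $H$ to the chamber $i$. By Definition~\ref{island}, this decreases the perimeter by
\[
\ell=\H^1(\gamma)+\mu(H)\,.
\]
Next, for $|s|\leq d$, let $H_s$ be a congruent copy of $H$ in which two points of $\gamma$ at distance $d$ are sent to $q^\pm=(\pm d/2,s)$. We choose these copies to be vertical translates of each other. Then $\overline{H_s}$ lies in the rectangle $[-d/2,d/2]\times[s-d,s+d]$, and it touches the vertical sides only at $q^\pm$. We join $q^-$ to $(-\rho,0)$ and $q^+$ to $(\rho,0)$ by two segments. By the Jordan curve theorem, the complement in $B(0,\rho)$ of $\overline{H_s}$ and of the segments has an upper component $U_s$ and a lower one. We give $U_s$ to the chamber $j$ and the lower component to the chamber $i$, and we fill $H_s$ with the copy of the original content of $H$.

The part of $B(0,\rho)$ above the polygonal line through $(-\rho,0)$, $q^-$, $q^+$, $(\rho,0)$ differs from $U_s$ only inside the rectangle. Hence
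\[
|U_s|=\frac{\pi\rho^2}2-s\Big(\rho+\frac d2\Big)+\theta\,,
\]
where $\theta$ does not depend on $s$ and $|\theta|\leq d^2$. We can then choose $|s|\leq d/8$ so that $|U_s|=\pi\rho^2/2$. With this choice every chamber other than the $i$-th has its original area in a large ball, so the same is true for the $i$-th. In $B(0,\rho)$, a diameter has been replaced by interfaces of total length at most
\[
\ell+2\sqrt{(\rho-d/2)^2+s^2}\leq\ell+2\rho-\frac 34\,d\,.
\]
The new cluster has therefore perimeter at most $P(\E)+o(d)-3d/4$. This contradicts the minimality if $d$ is small.
\end{proof}

\begin{corol}\label{closed}
The set $\Gamma$ is compact, and $\H^1(\Gamma\setminus\partial^*\E)=0$.
\end{corol}
\begin{proof}
We apply Theorem~\ref{jordan} to $\R^2\setminus E_0$. The sets $H_h$ with $\sigma_h=1$ cover $\R^2\setminus E_0$ up to a negligible set, and they are islands in $E_0$. Their diameters are summable, so they are finitely many by Lemma~\ref{noisland}. Hence $\Gamma$ is bounded.

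By~\eqref{density}, $\H^1$-a.e. $x\notin\partial^*\E$ has density $1$ for some $E_i$ and satisfies $\mu(B(x,r))=o(r)$. For such a point and for small $r$, the radii $t\in(r,2r)$ for which $\partial B(x,t)$ meets $\partial^*\E$ form a set of measure $o(r)$. Almost every other circle lies, up to a negligible set, either in $E_i$ or in its complement, and the second case also occurs for a set of radii of measure $o(r)$. So there is $t<\delta_i/2$ such that $\H^1$-a.e. point of $\partial B(x,t)$ has density $1$ for $E_i$. The reduced boundary of $G=B(x,t)\setminus E_i$ is then $\partial^*E_i\cap B(x,t)$, up to a negligible set. If $|G|>0$, Theorem~\ref{jordan} applied to $G$ gives an island in $E_i$ of diameter at most $2t$, which is impossible. Thus $|G|=0$, and $x\notin\Gamma$.
\end{proof}

From now on $\mu$ is simply the restriction of $\H^1$ to $\Gamma$. We call \emph{cells} the connected components of $\R^2\setminus\Gamma$. Each cell is essentially contained in one chamber, and we identify every chamber with the union of its cells. There is exactly one unbounded cell $C_\infty$, and it belongs to $E_0$. The number of bounded cells which meet a line is at most the number of points of $\Gamma$ on that line. Integrating over horizontal and vertical lines, we get
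\begin{equation}\label{diam}
\sum_{C\neq C_\infty}\diam C\leq 2\H^1(\Gamma)<+\infty\,.
\end{equation}

The cells have finite perimeter, and the sum of their perimeters is at most $2\H^1(\Gamma)$. A point of $\partial^*\E$ cannot have density $1$ for a cell, so $\H^1$-a.e. point of $\Gamma$ lies in the reduced boundaries of exactly two cells, which belong to different chambers. By Vol'pert's theorem and~\eqref{coarea}, for every direction $e$ almost every line parallel to $e$ is \emph{good}, in the following sense. It meets $\Gamma$ in finitely many points, and at each of them, moving in the direction $e$, it passes from a cell $C$ to a cell $C'$ through a point of $\partial^*C\cap\partial^*C'$ with $\nu_C\cdot e>0$.

\section{Second step: the pressures}\label{sec:pressure}

Since the chambers are open, we can exchange area between two of them without changing any other area.

\begin{lemma}\label{transfer}
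Let $D$ and $D'$ be disjoint discs with the same radius. There are a field $X\in C^\infty_c(\R^2;\R^2)$, with flow $f_t$, and constants $t_0,\,K>0$ with the following property. Let $\F$ be any cluster with $D\subseteq F_i$ and $D'\subseteq F_j$, and let $|t|<t_0$. Then passing from $\F$ to $f_t(\F)$ moves the area $t$ from the chamber $j$ to the chamber $i$, and leaves all the other areas unchanged. Moreover,
\[
P(f_t(\F))\leq(1+K|t|)P(\F)\,.
\]
\end{lemma}
\begin{proof}
Write $D'=D+y$, take $\varphi\in C^\infty_c(D)$ with integral $1$, and set
\[
X(x)=y\int_0^1\varphi(x-sy)\,ds\,.
\]
Then $\div X=\varphi-\varphi(\cdot-y)$. For small $|t|$, the supports of these two functions stay inside $f_t(D)$ and $f_t(D')$ respectively. The claim on the areas follows because the derivative of $|f_t(F_k)|$ is the integral of $\div X$ over $f_t(F_k)$. The claim on the perimeter holds because $f_t$ is $(1+K|t|)$-Lipschitz.
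\end{proof}

If $D$ and $D'$ are compactly contained in two cells $C$ and $C'$, we say that $f_t$ \emph{transfers area from $C'$ to $C$}.

We now construct the Airy stress potential of the cluster. This is a classical object in plane mechanics, and for finite foams an equivalent description, by means of Voronoi partitions, is due to Moukarzel~\cite{Mou}. Here it has to be obtained by using only variations which preserve all the areas, or all but two.

\begin{prop}\label{airy}
There are real numbers $p_k$, with $p_0=0$, and for every cell $C\subseteq E_k$ a polynomial $A_C$ with $D^2A_C=-p_k\Id$, such that $A_{C_\infty}=0$ and the following holds.
\begin{enumerate}[(a)]
\item For every two cells $C\neq C'$ and for $\H^1$-a.e. $x\in\partial^*C\cap\partial^*C'$,
\begin{align}\label{jump}
A_{C'}(x)=A_C(x)\,, && \nabla A_{C'}(x)-\nabla A_C(x)=\nu_C(x)\,.
\end{align}
\item If $f_t$ transfers area from a cell of $E_j$ to a cell of $E_i$, then
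\begin{equation}\label{firstvar}
\H^1(f_t(\Gamma))=P(\E)+(p_i-p_j)t+O(t^2)\,.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
Consider the matrix-valued measure $T=(\tau\otimes\tau)\mu$. If $f_t$ is the flow of a field $X\in C^\infty_c(\R^2;\R^2)$, the area formula gives
\begin{equation}\label{expansion}
\H^1(f_t(\Gamma))=P(\E)-t\,\langle\div T,X\rangle+O(t^2)\,.
\end{equation}

\step{I}{Definition of the pressures and proof of~(b).}
The flow of a field $X=(\nabla\psi)^\perp$, with $\psi\in C^\infty_c(\R^2)$, preserves all the areas. By minimality and~\eqref{expansion}, the distribution $\div T$ is then curl-free, so $\div T=\nabla p$ for some distribution $p$. Since $T$ is supported in $\Gamma$, on every cell $C$ the distribution $p$ equals a constant $p_C$, and we normalize it by $p_{C_\infty}=0$. If $f_t$ transfers area from $C'$ to $C$, then
\[
-\langle\div T,X\rangle=\langle p,\div X\rangle=p_C-p_{C'}\,.
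\]
When $C$ and $C'$ belong to the same chamber, this flow does not change the areas, hence $p_C=p_{C'}$ by minimality. This defines the numbers $p_k$, and proves~\eqref{firstvar}.

\step{II}{Definition of the potential.}
The matrix $T-p\,\Id$ is symmetric and divergence-free in $\R^2$. Therefore there is a distribution $A$ with $\partial_{22}A=T_{11}-p$, $\partial_{11}A=T_{22}-p$ and $\partial_{12}A=-T_{12}$, that is,
\begin{equation}\label{hessian}
D^2A=(\nu\otimes\nu)\mu-p\,\Id\,.
\end{equation}
We do not know yet that $p$ is a measure. However, $\partial_{12}A$ and $\partial_{11}A-\partial_{22}A$ are finite measures with compact support, and
\[
\Delta\partial_1A=\partial_1(\partial_{11}A-\partial_{22}A)+2\partial_2(\partial_{12}A)\,.
\]
So $\partial_1A$ is the sum of a harmonic function and of convolutions of such measures with first derivatives of the Newtonian kernel. Thus it is locally integrable. The same holds for $\partial_2A$, so $A\in W^{1,1}_{\rm loc}(\R^2)$. By~\eqref{hessian}, on each cell $C$ the function $A$ is a polynomial $A_C$ with Hessian $-p_C\Id$. Subtracting an affine function, we get $A_{C_\infty}=0$.

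\step{III}{Proof of~(a).}
Fix a unit vector $e$. The function $A$ is absolutely continuous on almost every line parallel to $e$. By~\eqref{coarea}, the first identity in~\eqref{jump} then holds at $\H^1$-a.e. point of $\partial^*C\cap\partial^*C'$ where $\nu\cdot e\neq 0$. Moreover, \eqref{hessian} gives
\[
\partial_e\big(\nabla A\cdot e^\perp\big)=(\nu\cdot e)(\nu\cdot e^\perp)\mu\,.
\]
We test this identity with products $\varphi_1(x\cdot e)\varphi_2(x\cdot e^\perp)$ and use~\eqref{coarea}. We find that, on almost every line parallel to $e$, the function $\nabla A\cdot e^\perp$ jumps by $\nu\cdot e^\perp$ at each point of $\Gamma$, where $\nu$ is oriented so that $\nu\cdot e>0$. Hence
\[
\big(\nabla A_{C'}-\nabla A_C-\nu_C\big)\cdot e^\perp=0
\]
at $\H^1$-a.e. point of $\partial^*C\cap\partial^*C'$ where $\nu\cdot e\neq 0$. Finally, we apply this to three pairwise non-parallel vectors $e$. At every point at least two of them are not tangent, and~\eqref{jump} follows.
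\end{proof}

\begin{remark}\label{circle}
Let $C\subseteq E_i$ and $C'\subseteq E_j$ be cells with $\H^1(\partial^*C\cap\partial^*C')>0$. The polynomial $A_{C'}-A_C$ has Hessian $(p_i-p_j)\Id$, and by~\eqref{jump} its gradient has unit length at some of its zeros. Hence
\[
S_{C,C'}=\{A_C=A_{C'}\}
\]
is a circle of curvature $|p_i-p_j|$. It contains $\H^1$-almost all of $\partial^*C\cap\partial^*C'$, and along this set $C$ lies on the side $\{A_C>A_{C'}\}$. Notice also that the whole section applies, with the same proofs, to finite minimal clusters.
\end{remark}

\section{Third step: the number of cells}\label{sec:cells}

We can now prove the estimate which takes the place of the infiltration lemma.

\begin{prop}\label{cells}
Every chamber $E_k$, $k\geq 0$, has finitely many cells.
\end{prop}
\begin{proof}
Assume that $E_k$ has infinitely many cells. By~\eqref{diam}, their diameters tend to $0$. We fix a cell $C^*$ of $E_k$, and by a \emph{small cell} we mean a bounded cell of $E_k$, different from $C^*$, whose diameter is below a threshold which depends only on $\E$ and $k$. This threshold will be decreased finitely many times, so there are always infinitely many small cells. The proof is divided into four steps.

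\step{I}{The chamber $E_k$ has the highest pressure.}
Suppose that $p_l>p_k$ for some $l\geq 0$, and let $f_t$ transfer area from a cell of $E_l$ to $C^*$. Let $C$ be a small cell, let $m=|C|$, and let $\F$ be obtained from $\E$ by giving $C$ to the chamber $l$. By Lemma~\ref{transfer}, the cluster $f_m(\F)$ has the same areas as $\E$. By~\eqref{upper} and~\eqref{firstvar},
\[
P(f_m(\F))\leq\H^1(f_m(\Gamma))=P(\E)+(p_k-p_l)m+O(m^2)\,,
\]
which is smaller than $P(\E)$ for small $m$. This is impossible. Hence $\Lambda:=p_k$ satisfies $\Lambda\geq p_l$ for every $l\geq 0$, and in particular $\Lambda\geq 0$.

\step{II}{A monotone field, and the convexity of the small cells.}
Let $R$ be such that $\Gamma\subseteq B(0,R)$. We define $v:\R^2\setminus\Gamma\to\R^2$ by
\[
v(x)=\nabla A_C(x)+\Lambda x\qquad\hbox{for $x$ in the cell $C$}\,.
\]
On a cell of $E_l$ the field $v$ is affine, with gradient $(\Lambda-p_l)\Id$. In particular, it equals a constant $v_C$ on each cell $C$ of $E_k$. From now on, we also require that~\eqref{jump} holds at all the points where a good line meets $\Gamma$; this excludes a negligible set of lines in each direction. Then, along a good line with direction $e$,
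\begin{equation}\label{monotone}
\begin{minipage}{0.82\textwidth}
\begin{itemize}
\item $v$ jumps by $\nu$ at each point of $\Gamma$, where $\nu\cdot e>0$;
\item between two such points, $v\cdot e$ is nondecreasing and $v\cdot e^\perp$ is constant.
\end{itemize}
\end{minipage}
\end{equation}
Since $v(x)=\Lambda x$ outside $B(0,R)$, it follows that $|v\cdot e|\leq\Lambda R$ on the part of the line inside $B(0,R)$. The direction $e$ is arbitrary and $v$ is continuous on each cell, so
\begin{equation}\label{vbound}
|v|\leq\Lambda R\qquad\hbox{in $\overline{B(0,R)}\setminus\Gamma$}\,.
\end{equation}

Let now $x\neq y$ be points of a small cell $C$. A good line parallel and close to the segment $[x,y]$ meets $C$ near $x$ and near $y$, and $v$ takes the same value at these two places. By~\eqref{monotone}, the line does not meet $\Gamma$ in between. So a neighbourhood of $[x,y]$ is essentially contained in $C$, and then it does not meet the support $\Gamma$ of $\mu$. This shows that $C$ is convex.

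\step{III}{The small cells are not thin.}
We claim that there is $\kappa>0$ such that every small cell $C$ contains a disc of radius $2\kappa\diam C$. Let $d=\diam C$. After a rotation about the origin, we can write
\[
C=\big\{(s,y):\, s\in I,\ \alpha(s)<y<\beta(s)\big\}\,,
\]
where $I$ is an open interval of length $d$. The function $w=\beta-\alpha$ is concave and positive, and we set $h=\sup w\leq d$. Let $J'\subseteq J$ be the closed intervals concentric with $I$ of lengths $d/4$ and $d/2$. By concavity, $|w'|\leq 4h/d$ on $J$. We set $g=0$ outside $J$, and
\[
g(s)=\min\Big\{w(s),\ \frac{8h}d\,\dist(s,\R\setminus J)\Big\}\qquad\hbox{for $s\in J$}\,.
\]
Then $g$ is Lipschitz, $|g'|\leq 8h/d$, and $g=w$ on $J'$.

We squeeze $C$ by lowering everything which lies above it. Precisely, let
\begin{align*}
Z=\{(s,y):\, s\in J,\ y\geq\beta(s)\}\,, && S(s,y)=(s,y-g(s))\,.
\end{align*}
Let $\F$ be the cluster which coincides with $S(\E)$ in $S(Z)$ and with $\E$ elsewhere. The map $S$ preserves areas, and $S(Z)\setminus Z\subseteq\overline C$. So the only change in the areas is that the amount $m=\int g\leq dh$ passes from the chamber $k$ to the chamber $0$.

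Each component of the complement of the closed set $(\Gamma\setminus Z)\cup S(\Gamma\cap Z)$ lies in one chamber of $\F$. The graph of $\alpha$ over $J'$ belongs to both parts of this union, because it is the image of the graph of $\beta$. Hence~\eqref{upper} gives
\begin{equation}\label{squeeze}
P(\F)\leq\H^1(\Gamma\setminus Z)+\H^1(S(\Gamma\cap Z))-\frac d4\,.
\end{equation}
Let us orient $\nu=(\nu_1,\nu_2)$ so that $\nu_2\geq 0$. By the area formula, the inequality $\sqrt{1+t}\leq 1+t/2$ and~\eqref{coarea},
\[
\begin{split}
\H^1(S(\Gamma\cap Z))&=\int_{\Gamma\cap Z}\sqrt{1+2g'\nu_1\nu_2+(g')^2\nu_2^2}\ d\H^1\\
&\leq\H^1(\Gamma\cap Z)+\int_J\Big(g'(s)\sum\nu_1+\frac{g'(s)^2}2\sum\nu_2\Big)\,ds\,,
\end{split}
\]
where the sums run over the points of $\Gamma\cap Z$ with first coordinate $s$. We follow a good vertical line from $C$ up to $\partial B(0,R)$. By~\eqref{monotone}, the first sum equals the increment of $v_1$, and the second one is at most the increment of $v_2$. By~\eqref{vbound}, both sums are bounded by $2\Lambda R$ in absolute value. The last integral is then at most $8\Lambda Rh+32\Lambda Rh^2/d$, and~\eqref{squeeze} becomes
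\[
P(\F)\leq P(\E)-\frac d4+40\Lambda Rh\,.
\]

If $k=0$, the cluster $\F$ already has the correct areas. Otherwise, we apply for the time $m$ a fixed flow which transfers area from $C_\infty$ to $C^*$. This is allowed by Lemma~\ref{transfer}: the map $S$ moves points at most by $h$, so for small $d$ the two discs of the flow are still contained in $F_0$ and in $F_k$. In both cases the minimality of $\E$ gives
\[
P(\E)\leq(1+Kdh)\Big(P(\E)-\frac d4+40\Lambda Rh\Big)\,,
\]
with $K$ independent of $C$. Therefore $h\geq cd$, for a constant $c>0$ independent of $C$.

By the concavity of $w$ we have $|C|\geq dh/2\geq cd^2/2$, while $P(C)\leq 4d$. A planar convex set contains a disc whose radius is the ratio between its area and its perimeter. The claim follows with $\kappa=c/16$.

\step{IV}{The values $v_C$ are separated.}
Let $C\neq C'$ be small cells, let $d=\diam C$, and let $B(z,2\kappa d)\subseteq C$. Let $e$ be the direction from $z$ to some point of $C'$. We choose a good line with direction $e$ which passes through a point $z'\in B(z,\kappa d)$ and later meets $C'$. Call $y$ the point where it leaves $C$. Since $C$ is convex and contains $B(z',\kappa d)$, we have $(y-z')\cdot\nu_C(y)\geq\kappa d$. As $y-z'$ is a positive multiple of $e$ of length at most $d$, we obtain $e\cdot\nu_C(y)\geq\kappa$. Then~\eqref{monotone} gives
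\[
|v_{C'}-v_C|\geq(v_{C'}-v_C)\cdot e\geq\kappa\,.
\]
We have found infinitely many vectors at mutual distance at least $\kappa$. This contradicts~\eqref{vbound}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

The first theorem follows by putting together the three steps.

\begin{proof}[Proof of Theorem~\ref{main}]
The compactness of $\partial\E$ and the equality $\H^1(\partial\E)=P(\E)$ are given by Corollary~\ref{closed}.

Let us prove~(i). By Proposition~\ref{cells}, $E_k$ is the union of finitely many cells. We apply Theorem~\ref{jordan} to $E_k$ if $k\geq 1$, and to $\R^2\setminus E_0$ if $k=0$. Every subarc of a curve $\gamma_h$ meets $\partial^*E_k$ in a set of positive length, so $\gamma_h\subseteq\partial E_k\subseteq\Gamma$. If $E_k$ lies on the outer side of $\gamma_h$, then $H_h$ is an island in $E_k$, and its diameter is at least $\delta_k$ by Lemma~\ref{noisland}. If $E_k$ lies on the inner side, then $H_h$ meets a cell of $E_k$, and it contains this cell because $\gamma_h\subseteq\Gamma$. In both cases the length of $\gamma_h$ is bounded from below by a positive constant which does not depend on $h$. Hence the curves are finitely many. Their union is then closed, so it coincides with $\partial E_k$, and
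\[
P(E_k)\leq\H^1(\partial E_k)\leq\sum_h\H^1(\gamma_h)=P(E_k)\,.
\]

Property~(ii) follows from Remark~\ref{circle} and Proposition~\ref{cells}.

Let us prove~(iii), and let $x\in\Gamma\setminus\Sigma$. By Proposition~\ref{cells}, a small ball $B$ centered at $x$ meets finitely many cells. Therefore $\Gamma\cap B$ is contained in finitely many of the circles $S_{C,C'}$. If $B$ is small enough, these circles divide it into finitely many sectors with vertex $x$, each contained in a cell. The arc between two consecutive sectors belongs to $\Gamma$ if they are in different chambers, and otherwise it meets $\Gamma$ only at $x$. So $\Gamma\cap B$ consists of $n\geq 2$ arcs starting from $x$.

Suppose that two consecutive arcs form an angle smaller than $120^\circ$. In $B(x,\rho)$ we replace them by the usual Steiner tripod; if the angle is $0$, we just give the tip of the cusp to a neighbouring chamber. This saves a length at least $c\rho$ for small $\rho$, with $c>0$, and changes at most three areas by $O(\rho^2)$. By Lemma~\ref{transfer} the areas can be restored at a cost $O(\rho^2)$, against the minimality. Hence either $n=3$ and all the angles are $120^\circ$, or $n=2$. In the second case the two arcs separate the same two cells, so they lie on the same circle and form a single arc.
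\end{proof}

For Theorem~\ref{plateau} we need a property of finite clusters. It is obtained by the sliding argument of~\cite{FABHZ}, and it is a form of the known fact that two cells cannot share two edges, see~\cite[Section~2]{PT}. We include the proof for completeness.

\begin{lemma}\label{three}
Let $\F$ be a minimal cluster with areas $a_1,\dots,a_N$, where $2\leq N<\infty$. Let $B$ be a disc with $|B|<\min\{a_1,a_2\}$ which contains a vertex of $\partial\F$. Assume that $\partial B$ contains no vertex and is transversal to the edges. Then $\partial B$ meets $\partial\F$ in at least three points.
\end{lemma}
\begin{proof}
The graph $\partial\F$ is connected, and it is not contained in $B$ because $|F_1|>|B|$. So it meets $\partial B$, and it does so at least twice, since the chamber changes at every crossing. Assume that there are exactly two crossings, and call $C$ and $C'$ the cells which contain the two arcs of $\partial B$.

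Some vertex lies outside $B$. Otherwise $\partial\F\setminus B$ would be a single arc, and $C$ and $C'$ would be the only cells not contained in $B$. One of them is unbounded, so one of $F_1$ and $F_2$ would be contained in $B$, which is impossible. Since the graph is connected, the two crossings then belong to two different edges, each of which joins a vertex inside $B$ to a vertex outside.

By Remark~\ref{circle}, both edges lie on the circle $S_{C,C'}$, and they have $C$ on the same side. If we orient this circle, one of the two edges therefore enters $B$ and the other one leaves it. We move all the edges contained in $B$ by the rotations (or the translations) along $S_{C,C'}$, lengthening the first edge and shortening the second one by the same amount. As long as the graph stays embedded, its length does not change. The areas do not change either. This is clear for the cells other than $C$ and $C'$. For these two, it holds because the signed areas between $S_{C,C'}$ and the moving parts of their boundaries are constant.

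We stop at the first moment when the graph touches itself or the second edge disappears. The limit cluster is still minimal. In particular no length has been lost, so its boundary is the whole limit graph and no two edges overlap. Then at least four arcs start from some point of the boundary, against Theorem~\ref{finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plateau}]
Let $\F^h$ be finite minimal clusters converging to $\E$, and let $\mu_h$ be the restriction of $\H^1$ to $\partial\F^h$. By the semicontinuity of the perimeter, $\mu(U)\leq\liminf_h\mu_h(U)$ for every open set $U$. The total masses converge by Theorem~\ref{known}, so
\begin{equation}\label{usc}
\limsup_h\mu_h(Z)\leq\mu(Z)\qquad\hbox{for every closed set $Z$}\,.
\end{equation}

Fix $x\in\Sigma$, a radius $r$ with $\pi r^2<\min\{a_1,a_2\}$, and $0<\eps<r/2$. We claim that $B(x,2\eps)$ contains a vertex of $\F^h$ for all large $h$. If it contains none, then $\partial\F^h\cap B(x,2\eps)$ is a disjoint union of arcs with endpoints on $\partial B(x,2\eps)$. Those which meet $B(x,\eps)$ have length at least $2\eps$, and each of them borders two chambers. So at most $1+P(\F^h)/\eps$ chambers of $\F^h$ meet $B(x,\eps)$. On the other hand, the number of these chambers tends to infinity with $h$, because $x\in\Sigma$. This proves the claim.

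For large $h$, Lemma~\ref{three} then applies to $B(x,t)$ for almost every $t\in(2\eps,r)$, and it gives $\mu_h(B(x,r))\geq 3(r-2\eps)$. Using~\eqref{usc} and letting $\eps\searrow 0$, we get
\[
\mu\big(\overline{B(x,r)}\big)\geq 3r\,.
\]
Thus the lower density of $\mu$ is at least $3/2$ at every point of $\Sigma$, and $\H^1(\Sigma)=0$ by~\eqref{density}. The last assertion follows from Theorem~\ref{known} and Theorem~\ref{main}~(iii).
\end{proof}

We end with a comment on what remains open.

\begin{remark}\label{open}
The approximation by finite clusters is needed only in order to use Lemma~\ref{three}. In an arbitrary minimal cluster, a part attached to the rest at two points of the same circle could still be slid along that circle. However, the first contact might occur at a point of $\Sigma$, where Theorem~\ref{main} gives no contradiction. For this reason we do not know whether $\H^1(\Sigma)=0$ for every minimal cluster, nor whether every minimal cluster is a limit of finite ones. The arguments of this paper are two-dimensional, and they give no information in higher dimension.
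\end{remark}

\end{document}
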